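\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[letterpaper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Proof of the Uniform Bound for Maximal Flat Periods on $SL(n,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
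Harris bounded the mean square of the periods of Maass forms along a maximal flat in a compact quotient of $SL(n,\R)/SO(n)$, uniformly in the spectral parameter. We give a short proof of his theorem, with the same logarithmic factors. It rests on a choice of pivot in a symmetric matrix and on one estimate for two quadratic forms on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n \geq 2$, put $G = SL(n,\R)$ and $K = SO(n)$, and let $X = \Gamma\backslash G/K$ for a cocompact lattice $\Gamma$. Write $\mf a$ for the space of traceless real diagonal matrices, which we identify with its dual by the trace form. Choose an orthonormal basis $(f_i)$ of $L^2(X)$ consisting of Maass forms, and call their spectral parameters $\nu_i \in \mf a^*_\C$. A maximal flat $Y \subset X$, closed or not, and a cutoff $b \in C_c^\infty(Y)$ determine the \textit{flat periods}
\[
\cP_i = \int_Y f_i(x) b(x)\,dx .
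\]

Zelditch's estimate \cite{zelditch} for periods of Laplace eigenfunctions applies to the $\cP_i$, but it does not exploit the other invariant differential operators. Michels \cite{michels} obtained mean square estimates in higher rank for spectral parameters in generic cones. Harris \cite{harris} then removed the genericity assumption for $SL(n,\R)$.

To state his result, let $\log' x = \log(2+x)$ and $\tilde\beta(\la) = \prod_{i<j}(1+\abs{\la_i-\la_j})$. Let $L_n$ be the Weyl invariant function on $\mf a^*$ given, for $\la_1 \leq \dots \leq \la_n$, by
\begin{align*}
L_n(\la) &= \left(\log'\frac{\norm\la}{1+\abs{\la_2}+\abs{\la_{n-1}}}\right)^{n-2} \qquad (n \neq 4),\\
L_4(\la) &= \left(\log'\frac{\norm\la}{1+\abs{\la_2}+\abs{\la_3}}\right)^{2} \log'\frac{\norm\la}{1+\abs{\la_1-\la_2}+\abs{\la_3-\la_4}} .
\end{align*}

\begin{thm}[Harris {\cite[Theorem 1]{harris}}]\label{thm:main}
For every $\la \in \mf a^*$,
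\[
\sum_{\norm{\Re\nu_i-\la}\leq 1}\abs{\cP_i}^2 \ll \tilde\beta(\la)(1+\norm\la)^{-n+1}L_n(\la).
\]
The constant depends only on $n$ and on the cutoff $b$, which is understood to come with its domain $Y \subset X$.
\end{thm}

We give a new proof of this theorem. The only earlier proof we know is that of \cite{harris}, and we take two ideas from it. The first is to use a formula of Duistermaat \cite{duistermaat} to reduce to bounding the probability that a random orthogonal conjugate of $\la$ has small diagonal. The second is to bound that probability inductively, by deleting a row and a column.

The difference lies in the inductive step, which occupies most of \cite{harris}. There the joint density of the eigenvalues of the remaining corner is computed. The resulting singular integrals are then estimated by rearrangement inequalities, in cases that depend on the sizes and positions of the gaps in $\la$. We need neither the density nor these estimates. Harris also proves a matching lower bound for the probability. That bound is not part of Theorem \ref{thm:main}, and we do not reprove it.

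\subsection{Outline of the proof}

Section \ref{sec:reduction} carries out the reduction. The remaining sections treat a random conjugate $Z$ of $\la$, normalized by $\norm\la = 1$, and the event that all $\abs{Z_{jj}} \leq \eps$.

This event is invariant under permuting the coordinates, so we may choose which row and column to delete. We can always keep the norm up to a constant, and for $n \geq 5$ we can also keep the third singular value $\sigma_3$. The deleted diagonal entry is a quadratic form in a random unit vector, and it is small with probability $\ll \eps\log'(1/\sigma_3)$. This is the whole inductive step when $n = 3$ or $n \geq 6$.

For $n = 4$ and $n = 5$ we must also show that the determinant of the corner is rarely close to certain values. By Cramer's rule this determinant is a second quadratic form in the same unit vector, with matrix $\adj\la$. It is enough to bound from below the distance of one form from the multiples of the other. The extra factor in $L_4$ appears because $\adj\la$ is a multiple of $\la$ when $\la^2$ is scalar.

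\section{Proof of Theorem \ref{thm:main}}\label{sec:reduction}

\subsection{Preliminaries and Notation}

Constants implied by $\ll$ may depend on $n$ and $b$ in this section, and only on $n$ in later sections. Matrices carry the Frobenius norm, and $k.Z = kZk^{-1}$. For a real symmetric matrix $Z$, let $\sigma_1(Z) \geq \sigma_2(Z) \geq \cdots$ be the absolute values of its eigenvalues.

Let $A = \exp\mf a$, let $W = S_n$ be the Weyl group, and let $\rho$ be half the sum of the positive roots. After lifting $b$ by a partition of unity and conjugating $\Gamma$, we have $\cP_i = \int_A f_i(z)b(z)\,dz$ with $b \in C_c^\infty(A)$.

Let $\varphi_\mu$ be the spherical function with parameter $\mu$. For $\kappa \in C_c^\infty(K\backslash G/K)$ put $\widehat\kappa(\mu) = \int_G \kappa(x)\varphi_{-\mu}(x)\,dx$. We use the following standard facts \cite[Chapter IV]{helgason}.
\begin{enumerate}
\item[(a)] The transform takes convolutions to products. It is inverted by $\kappa(x) = \int_{\mf a^*}\widehat\kappa(\mu)\varphi_\mu(x)\beta(\mu)\,d\mu$, where the Plancherel density satisfies $0 \leq \beta \ll \tilde\beta$.
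\item[(b)] (Paley--Wiener theorem \cite{gangolli}.) The Euclidean Fourier transform of a $W$-invariant smooth function supported in $\{H \in \mf a : \norm H \leq R\}$ equals $\widehat\kappa$ for some $\kappa$ supported in $\{k_1e^Hk_2 : k_1,k_2 \in K,\ \norm H \leq R\}$.
\item[(c)] We have $f_i * \kappa = \widehat\kappa(\nu_i)f_i$ and $\norm{\Im\nu_i} \leq \norm\rho$.
\end{enumerate}

\subsection{Spherical Functions and Bessel's Inequality}

We first deduce Theorem \ref{thm:main} from the estimate
\begin{equation}\label{eq:spherical}
\int_A\varphi_\la(z)b(z)\,dz \ll_b (1+\norm\la)^{-n+1}L_n(\la) \qquad (\la \in \mf a^*,\ b \in C_c^\infty(A)).
\end{equation}
The argument is the usual pre-trace argument, written in terms of Bessel's inequality.

Let $h$ be the Fourier transform of a nonnegative smooth function on $\mf a$ with integral $1$. If that function is supported close enough to $0$, then on the tube $\norm{\Im\mu} \leq \norm\rho$ we have $\abs{h(\mu)} \leq 2$, and also $\abs{1-h(\mu)} \leq 3^{-n!}$ when $\norm{\Re\mu} \leq 1$. Define $\kappa$ by
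\[
\widehat\kappa(\mu) = 1-\prod_{w\in W}\bigl(1-h(w\mu-\la)\bigr).
\]
The right side is $W$-invariant, and is a signed sum of nonempty products of the functions $h(w\mu-\la)$. So (b) applies, and $\kappa$ is supported in a compact set independent of $\la$. For real $\mu$ we have $\widehat\kappa(\mu) \ll_N \sum_w(1+\norm{w\mu-\la})^{-N}$. If $\norm{\Re\nu_i-\la} \leq 1$, then one factor in the product at $\mu = \nu_i$ has modulus at most $3^{-n!}$ and the others have modulus at most $3$. Hence $\abs{\widehat\kappa(\nu_i)} \geq 2/3$.

Put $F(x) = \int_A\kappa(x^{-1}z)b(z)\,dz$ and $F_\Gamma(x) = \sum_{\gamma\in\Gamma}F(\gamma x)$. By unfolding and (c),
\[
\int_{\Gamma\backslash G}F_\Gamma f_i = \int_G Ff_i = \widehat\kappa(\nu_i)\cP_i .
\]
As $F$ is supported in a fixed compact set, the sum defining $F_\Gamma(x)$ has $O(1)$ nonzero terms. The inequalities of Bessel and Cauchy--Schwarz therefore give
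\[
\sum_{\norm{\Re\nu_i-\la}\leq1}\abs{\cP_i}^2 \ll \int_{\Gamma\backslash G}\abs{F_\Gamma}^2 \ll \int_G\abs F^2 = \int_A(\kappa^* * \kappa)(z)\,b_1(z)\,dz,
\]
where $\kappa^*(x) = \overline{\kappa(x^{-1})}$ and $b_1(z) = \int_Ab(zz')\overline{b(z')}\,dz'$.

Let $M(\la)$ be the right side in Theorem \ref{thm:main}. The transform of $\kappa^* * \kappa$ is $\abs{\widehat\kappa}^2$ on $\mf a^*$. By (a), \eqref{eq:spherical} for $b_1$, and the $W$-invariance of $M$, the last integral is
\[
\ll \int_{\mf a^*}\abs{\widehat\kappa(\mu)}^2M(\mu)\,d\mu \ll_N \int_{\mf a^*}(1+\norm{\mu-\la})^{-N}M(\mu)\,d\mu .
\]
The quantities $\abs{\la_i-\la_j}$ and $\norm\la$ are Lipschitz in $\la$, and so are the denominators in $L_n$, since sorting the entries is a Lipschitz operation. Hence $M(\mu) \ll (1+\norm{\mu-\la})^CM(\la)$ with $C = C(n)$. Taking $N$ large gives the theorem.

\subsection{Euclidean Approximation of Spherical Functions}

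For a real symmetric $n\times n$ matrix $\la$ and $\eps > 0$, define
\[
I_n(\la,\eps) = \Prob\bigl[\,\abs{(k.\la)_{jj}} \leq \eps \text{ for all } j\,\bigr],
\]
where $k$ is Haar distributed in $O(n)$. Using $SO(n)$ gives the same number, because $\la$ commutes with a reflection. For $\la \neq 0$, write $\sigma_j = \sigma_j(\la)$ and set $\Lambda_2(\la) = 1$ and
\[
\Lambda_n(\la) = \left(\log'\frac{\norm\la}{\sigma_3}\right)^{n-2} \quad (n = 3,\ n \geq 5),
\qquad
\Lambda_4(\la) = \left(\log'\frac{\norm\la}{\sigma_3}\right)^{2}\log'\frac{\norm\la}{\sigma_1-\sigma_4}.
\]
These take values in $[1,\infty]$. The following lemma is proved in Section \ref{sec:orbit}. It makes no assumption on the trace.

\begin{lem}\label{lem:main}
For all real symmetric $\la \neq 0$ and all $\eps > 0$, we have $I_n(\la,\eps) \ll (\eps/\norm\la)^{n-1}\Lambda_n(\la)$.
\end{lem}

To apply it, let $\la \in \mf a^*$ with $\la_1 \leq \dots \leq \la_n$. We claim that
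\begin{equation}\label{eq:compare}
\abs{\la_2}+\abs{\la_{n-1}} \ll \sigma_3 \quad (n \geq 3),
\qquad
\abs{\la_1-\la_2}+\abs{\la_3-\la_4} \leq 3(\sigma_1-\sigma_4) \quad (n = 4).
\end{equation}
Since $\Tr\la = 0$, both $\abs{\la_1}$ and $\abs{\la_n}$ are at least $\sigma_1/(n-1)$. So $\sigma_3 \geq \abs{\la_j}/(n-1)$ for $1 < j < n$, which gives the first bound. For the second, if $\la_2 \leq 0 \leq \la_3$ then each term on the left is a difference of two of the $\sigma_j$. Otherwise three entries have the same sign, so $\sigma_1 \geq 3\sigma_4$, and the left side is at most $2\sigma_1 \leq 3(\sigma_1-\sigma_4)$.

Obtain $\la^+$ from $\la$ by increasing by $1$ the moduli of the three entries of largest modulus (of both entries, if $n = 2$). This adds $1$ to $\sigma_1,\sigma_2,\sigma_3$ and leaves $\sigma_4$ unchanged. Thus $\norm{\la^+} \asymp 1+\norm\la$, and $\Lambda_n(\la^+) \ll L_n(\la)$ by \eqref{eq:compare}. The entries of $k.\la^+-k.\la$ have modulus at most $1$, so Lemma \ref{lem:main} gives
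\begin{equation}\label{eq:ball}
I_n(\la,T) \leq I_n(\la^+,2T) \ll T^{n-1}(1+\norm\la)^{-n+1}L_n(\la) \qquad (T \geq 1).
\end{equation}

Duistermaat's formula \cite[(1.11)]{duistermaat} provides a smooth function $a$ on the traceless symmetric matrices, independent of $\la$, such that
\[
\varphi_\la(e^H) = \int_Ke^{i\Tr(\la\,(k.H))}a(k.H)\,dk \qquad (H \in \mf a).
\]
The phase equals $\Tr(\pi(k^{-1}.\la)H)$, where $\pi$ takes the diagonal part. The amplitudes $H \mapsto a(k.H)b(e^H)$ have a common compact support, and their derivatives are bounded uniformly in $k$. Integrating by parts in $H$, we find
\[
\int_A\varphi_\la(z)b(z)\,dz \ll \int_K\bigl(1+\norm{\pi(k^{-1}.\la)}\bigr)^{-n}dk \ll \sum_{m\geq0}2^{-mn}I_n(\la,2^m).
\]
Now \eqref{eq:spherical} follows from \eqref{eq:ball}.

\section{The coadjoint orbit $K.\la$}\label{sec:orbit}

We prove Lemma \ref{lem:main} by induction on $n$.

\subsection{Preliminaries}

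By conjugating and scaling, we may take
\[
\la = \diag(\la_1,\dots,\la_n), \qquad \norm\la = 1, \qquad \abs{\la_1} \geq \dots \geq \abs{\la_n}.
\]
From here on the entries are ordered by modulus, so that $\sigma_j(\la) = \abs{\la_j}$. We may assume that $\Lambda_n(\la) < \infty$. Since $I_n \leq 1 \leq \Lambda_n$, we may assume that $\eps \leq \eps_n$ for a constant $0 < \eps_n \leq 1/(2n^2)$ of our choice. We may also assume that $\abs{\Tr\la} \leq n\eps$, as otherwise $I_n(\la,\eps) = 0$. Then $(n-1)\abs{\la_2} \geq \abs{\la_1}-\abs{\Tr\la} \geq 1/(2n)$, so
\begin{equation}\label{eq:second}
\abs{\la_1} \geq \abs{\la_2} \gg 1 .
\end{equation}

For $n = 2$, conjugating $\la$ by the rotation through $\phi$ gives diagonal entries that differ by $(\la_1-\la_2)\cos2\phi$. Since $(\la_1-\la_2)^2 = 2-(\Tr\la)^2 \geq 1$, we get
\[
I_2(\la,\eps) \leq \Prob[\,\abs{\cos2\phi} \leq 2\eps\,] \ll \eps .
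\]

Now let $n \geq 3$ and put
\[
\ell = \log'(1/\abs{\la_3}), \qquad \text{so that } 1 < \ell < \infty .
\]
For $Z$ conjugate to $\la$, let $Z'$ be its upper left $(n-1)\times(n-1)$ corner, and note that $\norm{Z'} \leq 1$. Call $Z'$ \textit{good} if
\[
\sigma_1(Z') \geq \frac1n \qquad\text{and, in case } n \geq 5, \qquad \sigma_3(Z') \geq \frac{\abs{\la_3}}{2n^3}.
\]
For a real diagonal matrix $r$, let $Q_r(x) = \sum_jr_jx_j^2$. The induction uses two lemmas, which are proved in Section \ref{sec:lemmas} under the assumptions just made.

\begin{lem}\label{lem:pivot}
If $Z$ is orthogonally conjugate to $\la$ and all $\abs{Z_{jj}} \leq \eps$, then some permutation of the coordinates makes $Z'$ good.
\end{lem}

\begin{lem}\label{lem:forms}
Let $u$ be uniformly distributed on the unit sphere of $\R^n$. Then
\begin{equation}\label{eq:one}
\Prob[\,\abs{Q_\la(u)} \leq \eps\,] \ll \eps\ell .
\end{equation}
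If $r$ is a real diagonal matrix at distance $\delta > 0$ from the line $\R\la$, then
\begin{equation}\label{eq:two}
\E\left[\1[\,\abs{Q_\la(u)} \leq \eps\,]\,\log'\frac1{\abs{Q_r(u)}}\right] \ll \eps\ell\left(\ell+\log'\frac1\delta\right).
\end{equation}
\end{lem}

\subsection{Inductive step}

Let $Z = k.\la$. The last row $u$ of $k$ is uniformly distributed on the sphere. Writing $\adj$ for the adjugate, we have $\adj Z = k.\adj\la$, and so
\begin{equation}\label{eq:cramer}
Z_{nn} = Q_\la(u), \qquad \det Z' = (\adj Z)_{nn} = Q_{\adj\la}(u).
\end{equation}
The distribution of $Z$ is invariant under permutations of the coordinates. By Lemma \ref{lem:pivot},
\[
I_n(\la,\eps) \leq n!\,\Prob[\,Z' \text{ is good and all } \abs{Z_{jj}} \leq \eps\,].
\]
It is also invariant under conjugation by $O(n-1)$, which fixes $Z_{nn}$ and the eigenvalues of $Z'$. Averaging over $O(n-1)$ shows that the probability on the right equals
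\[
\E\bigl[\1[\,Z' \text{ is good},\ \abs{Z_{nn}} \leq \eps\,]\,I_{n-1}(Z',\eps)\bigr].
\]
For good $Z'$, the inductive hypothesis gives $I_{n-1}(Z',\eps) \ll \eps^{n-2}\Lambda_{n-1}(Z')$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
J := \E\bigl[\1[\,Z' \text{ is good},\ \abs{Q_\la(u)} \leq \eps\,]\,\Lambda_{n-1}(Z')\bigr] \ll \eps\Lambda_n(\la).
\end{equation}

\subsubsection{The cases $n = 3$ and $n \geq 6$}
Here $\Lambda_{n-1}(Z') \ll \ell^{n-3}$ whenever $Z'$ is good. So \eqref{eq:one} gives $J \ll \eps\ell^{n-2}$, which is \eqref{eq:goal}.

\subsubsection{The case $n = 4$}
Put $r = \adj\la$. Since $\sigma_3(Z') \geq \abs{\det Z'}$, equation \eqref{eq:cramer} gives $\Lambda_3(Z') \leq \log'(1/\abs{Q_r(u)})$. The linear form $y \mapsto \la_1y_4-\la_4y_1$ has norm at most $1$ and vanishes on $\R\la$. By \eqref{eq:second}, the distance from $r$ to $\R\la$ therefore satisfies
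\[
\delta \geq \abs{\la_1r_4-\la_4r_1} = \abs{\la_2\la_3}(\la_1^2-\la_4^2) \gg \abs{\la_3}\,(\abs{\la_1}-\abs{\la_4}).
\]
Now \eqref{eq:two} gives
\[
J \ll \eps\ell\left(\ell+\log'\frac1{\abs{\la_1}-\abs{\la_4}}\right) \ll \eps\Lambda_4(\la).
\]

\subsubsection{The case $n = 5$}
Put $\Delta = \sigma_1(Z')-\sigma_4(Z')$. For good $Z'$ we have $\Lambda_4(Z') \ll \ell^2\log'(1/\Delta)$. Also
\begin{equation}\label{eq:interlace}
\sigma_4(Z') \leq \abs{\la_3} \leq \sigma_1(Z').
\end{equation}
The first inequality holds because passing to a corner does not increase singular values, and the second because $Z-(Z'\oplus0)$ has rank at most $2$.

If $\abs{\la_3} < 1/10$, then $\Delta \geq 1/5-1/10$ for good $Z'$. So \eqref{eq:one} gives $J \ll \eps\ell^3$, as required.

Suppose that $\abs{\la_3} \geq 1/10$, so that $\ell \ll 1$. By \eqref{eq:interlace}, both $\abs{\det Z'}$ and $\la_3^4$ lie in the interval $[\sigma_4(Z')^4,\sigma_1(Z')^4]$, whose length is at most $4\Delta$. Put $r_\pm = \adj\la\pm\la_3^4I$. Then $Q_{r_\pm}(u) = \det Z'\pm\la_3^4$, and hence
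\[
\log'\frac1\Delta \ll \log'\frac1{\abs{Q_{r_+}(u)}}+\log'\frac1{\abs{Q_{r_-}(u)}} .
\]
So $J \ll \eps$ follows from \eqref{eq:two}, provided that both $r_\pm$ are at distance $\gg 1$ from $\R\la$. These distances are continuous on the compact set of normalized, ordered $\la$ with $\abs{\la_3} \geq 1/10$. Since $\abs{\Tr\la} \leq 5\eps_5$ and we may take $\eps_5$ small, it is enough to check that they do not vanish at any point of this set with $\Tr\la = 0$.

Assume that $r_\pm = c\la$ at such a point. Multiplying by $\la$ shows that every $\la_j$ is a root of the nonzero polynomial $ct^2\mp\la_3^4t-\det\la$. Thus $\la$ has at most two distinct entries. Being traceless and nonzero, it is proportional to
\[
\diag(4,-1,-1,-1,-1) \qquad\text{or}\qquad \diag(3,3,-2,-2,-2).
\]
Taking the trace of $r_\pm = c\la$ gives the homogeneous relation $\abs{\Tr\adj\la} = 5\la_3^4$. It reads $15 = 5$ for the first matrix and $60 = 80$ for the second, a contradiction. This proves \eqref{eq:goal} and completes the induction. \qed

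\section{Lemmas}\label{sec:lemmas}

The first proof uses a $2\times2$ pivot of the kind familiar from the factorization of symmetric indefinite matrices \cite{bunchparlett}.

\begin{proof}[Proof of Lemma \ref{lem:pivot}]
Since $\norm Z = 1$, some entry of $Z$ has modulus at least $1/n$. It is off the diagonal because $\eps \leq 1/(2n)$, and we permute so that it is $Z_{12}$. Then $\sigma_1(Z') \geq 1/n$, which settles $n \leq 4$.

For $n \geq 5$, write
\[
Z = \begin{bmatrix}P & B\\ B^T & D\end{bmatrix}, \qquad S = D-B^TP^{-1}B,
\]
where $P$ is $2\times2$ and $\abs{\det P} \geq n^{-2}-\eps^2 \geq 1/(2n^2)$. Index the rows and columns of $S$ by $3,\dots,n$. After permuting these indices, an entry $S_{pq}$ of largest modulus has $p,q \leq 4$. The matrix $Z-(0\oplus S)$ has rank $2$, so
\[
\abs{\la_3} = \sigma_3(Z) \leq \norm S \leq n\abs{S_{pq}} .
\]
On the other hand, $S_{pq}\det P$ is the minor of $Z'$ with rows $1,2,p$ and columns $1,2,q$. Every $3\times3$ minor of $Z'$ has modulus at most $\sigma_1(Z')\sigma_2(Z')\sigma_3(Z') \leq \sigma_3(Z')$. Hence $\sigma_3(Z') \geq \abs{\la_3}/(2n^3)$.
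\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forms}]
Let $f = 1$ for \eqref{eq:one} and $f(x) = \log'(1/\abs{Q_r(x)})$ for \eqref{eq:two}. The function $\1[\,\abs{Q_\la} \leq \eps\,]f$ is even in each coordinate, and does not decrease as $x$ moves radially towards $0$. Its average over the sphere is thus at most its average over the unit ball, which is
\begin{equation}\label{eq:cube}
\ll \int_{(0,1)^n}\1[\,\abs{Q_\la(x)} \leq \eps\,]f(x)\,dx .
\end{equation}

Split the cube into $n$ regions according to the index $i$ that maximizes $\abs{\la_i}x_i$. Fix a nonempty region, so that $\la_i \neq 0$. Let $p < q$ be the two smallest indices other than $i$. Then $p \leq 2$ and $q \leq 3$. Put $\theta = 1/(2\ell)$, so that $\theta < 1/2$ and $\abs{\la_3}^\theta \geq e^{-1/2}$. On our region, \eqref{eq:second} gives
\[
\abs{\la_i}x_i \geq (\abs{\la_p}x_p)^{1-\theta}(\abs{\la_q}x_q)^\theta \gg x_p^{1-\theta}x_q^{1/2}.
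\]
Replace the coordinate $x_i$ by $t = Q_\la(x)$, which is strictly monotone in $x_i$, and keep $x' = (x_j)_{j\neq i}$. Then
\[
dx = \frac{dt\,dx'}{2\abs{\la_i}x_i} \ll \ell\,dt\,dm(x'), \qquad\text{where}\quad dm(x') = \frac\theta2\,x_p^{\theta-1}x_q^{-1/2}\,dx'
\]
is a product probability measure on $(0,1)^{n-1}$. Integrating over $\abs t \leq \eps$ with $f = 1$ proves \eqref{eq:one}.

For \eqref{eq:two}, put $r' = r-(r_i/\la_i)\la$. Then $r'_i = 0$, and in the new coordinates $Q_r$ becomes
\[
R_t(x') = \frac{r_i}{\la_i}\,t+\sum_{j\neq i}r'_jx_j^2 .
\]
Since $\norm{r'} \geq \delta$, there is a $j \neq i$ with $\abs{r'_j} \geq \delta/\sqrt n$. Fix $t$ and all coordinates of $x'$ except $x_j$. For $v \geq 0$, the inequality $\abs{R_t} \leq \delta e^{-v}$ confines $x_j^2$ to an interval of length $O(e^{-v})$, and hence $x_j$ to an interval of length $O(e^{-v/2})$. Under $m$, the coordinate $x_j$ has distribution function $x^\theta$, $x^{1/2}$ or $x$, so an interval of length $\eta$ has probability at most $\eta^\theta$. Therefore
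\[
m\{\abs{R_t} \leq \delta e^{-v}\} \ll e^{-\theta v/2}.
\]
Since $\log'(1/\abs{R_t}) \leq \log'(1/\delta)+\max\bigl(0,\log(\delta/\abs{R_t})\bigr)$, we obtain, uniformly in $t$,
\[
\int\log'\frac1{\abs{R_t}}\,dm \leq \log'\frac1\delta+\int_0^\infty m\{\abs{R_t} \leq \delta e^{-v}\}\,dv \ll \log'\frac1\delta+\ell .
\]
Integrating against $\ell\,dt$ over $\abs t \leq \eps$ and summing over the regions bounds \eqref{eq:cube} by the right side of \eqref{eq:two}.
\end{proof}

\end{document}
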